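\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title[Phenotypic distributions under assortative mating]{Long-time behavior of phenotypic distributions under assortative mating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{assortative mating, infinitesimal model, speciation, entropy, asymptotic stability}
\subjclass[2020]{Primary 92D15; Secondary 34G20, 45K05, 49Q22}

\begin{abstract}
We study the distribution of a $d$-dimensional trait in a hermaphroditic population in which similar individuals mate preferentially and all individuals have the same mating success. When mating and inheritance are in detailed balance, we find a free energy and use it to prove global convergence to explicit equilibria. For Fisher's infinitesimal model with a Gaussian preference we determine the long-time behavior for all parameters. Every solution with finite variance approaches a single Gaussian law, whose variance is constant, grows like $\sqrt t$, or grows like $t$. At the threshold between these regimes, an arbitrarily small change of the inheritance law makes every such solution converge to a distribution with arbitrarily many modes.
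\end{abstract}
\maketitle

\section{Introduction}
In many species partners resemble each other more than two randomly chosen individuals do. Size and flowering time are common examples of traits on which such assortative mating is based. Sexual reproduction pulls a population together, because an offspring lies on average halfway between its parents. Assortative mating weakens this pull between dissimilar groups. An old question is whether it can thereby split a population into separate clusters, which would be the first step of speciation without geographical isolation.

Rudnicki and Zwole\'nski \cite{RZ} derived an equation for the trait distribution of a hermaphroditic population from an individual-based model. For random mating and a one-dimensional trait they proved convergence to equilibrium by a contraction argument; see \cite{Z} for two-sex populations. They left open the long-time behavior under assortative mating, and the simulations in \cite{DBLD} led them to expect multimodal limits. They also proposed that this problem be studied with a symmetric mating rate which gives all individuals the same mating success. We work with a rate of this kind.

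The standard inheritance law for a quantitative trait is Fisher's infinitesimal model \cite{F,BEV}, in which an offspring deviates from the mean of its parents by a Gaussian variable of fixed variance. Recent convergence theorems for this model, such as \cite{CLP,CPS,HM}, concern selection combined with random mating. For assortative mating, the classical theory and its multivariate extensions \cite{F,Hl} follow variances under a prescribed correlation between mates. Clustering and thresholds in the strength of assortment have been examined by linear stability analysis, Gaussian approximations and simulations \cite{No,DBLD,SB}. The closest rigorous result known to us is that of Rudnicki and Wieczorek \cite{RW}. They proved convergence to combinations of Dirac measures in a simplified model, where no variability survives inside a cluster. We know of no earlier global convergence theorem for the infinitesimal model with a Gaussian mating preference.

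Our first aim is to exhibit a Lyapunov functional for assortative mating. It exists whenever the preference function and the inheritance law satisfy a detailed balance condition. Under a confinement assumption it gives convergence to an explicit equilibrium, in any dimension and from any initial measure with finite variance (Theorem~\ref{t:stab}).

Our main aim is to decide whether the limits are multimodal. The infinitesimal model with segregation variance $\sigma^2$ and a Gaussian preference of variance $s$ satisfies detailed balance for all $\sigma$ and $s$. We prove that in this model the population never splits permanently. It approaches one Gaussian law, which is stationary if $s>4\sigma^2$, has variance $s\sqrt{t/8}$ if $s=4\sigma^2$, and has variance $(\sigma^2-s/4)t$ if $s<4\sigma^2$ (Theorem~\ref{t:gauss}). This conclusion depends on the exact form of the inheritance law. There are symmetric log-concave laws, uniformly as close as we wish to the Gaussian law with $4\sigma^2=s$, for which \emph{every} solution converges to a distribution with many well separated modes (Theorem~\ref{t:modes}). Thus assortative mating can create and maintain polymorphism without any selection.

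The idea is to view both mating and birth as entropy projections acting on the distribution of couples. It draws on Csisz\'ar's theory of such projections \cite{Cs} and on the $H$-theorem for reversible quadratic systems, which describe random mating \cite{CS}. We also use the concavity of the entropic self-transport cost for positive definite kernels, observed in \cite{Fe}.

Section~\ref{s:model} describes the model, and Section~\ref{s:sol} shows that it is well posed. In Section~\ref{s:stab} we introduce the free energy and prove asymptotic stability. Section~\ref{s:gauss} treats the infinitesimal model, and Section~\ref{s:modes} constructs multimodal limits. The last section lists questions that remain open.

\section{The model}\label{s:model}
Traits are points of $\R^d$, $d\ge1$. Let $\M_2$ be the set of Borel probability measures with finite second moment $M_2(\mu)=\int|x|^2\mu(dx)$, and let $\M_{2,q}$ consist of those with mean $q$. An absolutely continuous measure and its density are denoted by the same letter. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities, and $\gamma_v$ for the centered Gaussian density with covariance $v\,\mathrm{Id}$. A \emph{coupling} of $\mu$ is a probability measure on $\R^d\times\R^d$ with both marginals equal to $\mu$. The letter $C$ denotes positive constants which may change from line to line.

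\subsection{Assortative mating}
The preference between traits $x$ and $y$ is $\varphi(x-y)$. We always assume the following.

\smallskip\noindent\textbf{(A)} The function $\varphi$ is a continuous, even, positive definite probability density, and
\[
C^{-1}e^{-C|z|^2}\le\varphi(z)\le C(1+|z|)^{-d-4}.
\]

\noindent This covers $\gamma_s$ and, more generally, the normalized functions $\exp(-b|z|^\alpha)$ with $b>0$ and $0<\alpha\le2$. In a population with trait distribution $\mu$, the couples are distributed according to
\begin{equation}\label{pi}
\pi_\mu(dx,dy)=c_\mu(x)c_\mu(y)\varphi(x-y)\,\mu(dx)\mu(dy),
\end{equation}
where the positive function $c_\mu$ solves
\begin{equation}\label{c}
c_\mu(x)\int\varphi(x-y)c_\mu(y)\,\mu(dy)=1.
\end{equation}
Condition \eqref{c} says that every individual mates at rate one, so $\pi_\mu$ is a coupling of $\mu$. Factors of this type are used in few-locus models to separate assortment from sexual selection; see e.g.\ \cite{Pe}.

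\begin{rem}
The normalization suggested in \cite[Section 6]{RZ} is additive, with $c(x)+c(y)$ in place of $c(x)c(y)$. It can produce negative rates. Take five individuals at $0,\pm e_1,\pm e_2\in\R^2$, with preference $1$ at distances at most $1$ and preference $0$ at distances at least $\sqrt2$. The values $c_0$ at the origin and $c_1$ at the other points satisfy $6c_0+4c_1=1$ and $c_0+3c_1=1$. Hence the self-fertilization rate at the origin is $2c_0=-1/7$. The sign persists for nearby positive, strictly decreasing preferences. This is why we use the product form.
\end{rem}

\subsection{Inheritance}
Parents with traits $x,y$ have the midparent value $m=(x+y)/2$. Their offspring has the trait $m+u$, where $u$ is drawn from the density
\begin{equation}\label{k}
k_m(u)=\frac{2^d}{Z(m)}\,\varphi(2u)\,e^{-W(m+u)-W(m-u)}.
\end{equation}
Here $Z(m)$ is the normalizing constant and $W$ is a function satisfying the following standing assumption.

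\smallskip\noindent\textbf{(B)} The function $W\in C^2(\R^d)$ has bounded second derivatives, and for all $m,u$
\[
\varphi(2u)\,e^{2W(m)-W(m+u)-W(m-u)}\le C(1+|u|)^{-d-3}.
\]

\noindent The last inequality holds if $W$ is convex. It also holds if $\varphi=\gamma_s$ and $D^2W\ge-\kappa\,\mathrm{Id}$ with $\kappa<2/s$. By (A) and (B), the function $\log Z+2W$ is bounded, $k_m(u)$ is jointly continuous, and
\begin{equation}\label{kb}
C^{-1}e^{-C|u|^2}\le k_m(u)\le C(1+|u|)^{-d-3}.
\end{equation}
Since $k_m$ is even, the expected trait of an offspring is $m$, as required in \cite{RZ}.

Formula \eqref{k} is a \emph{detailed balance condition}. In the variables $x=m+u$, $y=m-u$ it reads
\begin{equation}\label{R}
R(dx,dy):=\varphi(x-y)e^{-W(x)-W(y)}\,dx\,dy=Z(m)k_m(u)\,dm\,du.
\end{equation}

\begin{example}\label{e:fisher}
Let $\varphi=\gamma_s$, let $\sigma>0$, and put
\[
W(x)=\lambda|x|^2,\qquad \lambda=\frac1{4\sigma^2}-\frac1s .
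\]
Then (B) holds, whatever the sign of $\lambda$, and $k_m=\gamma_{\sigma^2}$. This is the infinitesimal model.
\end{example}

\subsection{The evolution equation}
The offspring of a population $\mu$ have the density
\[
\PP\mu(z)=\int k_m(z-m)\,\pi_\mu(dx,dy),\qquad m=\tfrac{x+y}2.
\]
As in \cite[Section 4.4]{RZ}, we assume that mortality and competition do not depend on the trait. They then affect only the size of the population, and the trait distribution satisfies
\begin{equation}\label{eq}
\mu_t'=\PP\mu_t-\mu_t .
\end{equation}
A \emph{solution} is a norm-continuous map $[0,\infty)\to\M_2$, with locally bounded second moments, such that
\begin{equation}\label{mild}
\mu_t=e^{-t}\mu_0+\int_0^te^{r-t}\,\PP\mu_r\,dr .
\end{equation}

\section{Solutions in the space of measures}\label{s:sol}
\subsection{The distribution of couples}
Let $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ be the relative entropy, equal to $+\infty$ unless $\mu\ll\nu$. Recall Pinsker's inequality $\|\mu-\nu\|^2\le2H(\mu|\nu)$. We also use the Jensen--Shannon divergence
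\[
\Delta(\mu,\nu)=H(\mu|\bar\mu)+H(\nu|\bar\mu),\qquad\bar\mu=\tfrac12(\mu+\nu).
\]
Like the relative entropy, it is jointly convex and is not increased by Markov kernels. Moreover, for every probability measure $\rho$,
\begin{equation}\label{JS}
\tfrac14\|\mu-\nu\|^2\le\Delta(\mu,\nu)\le\|\mu-\nu\|,\qquad
\Delta(\mu,\nu)\le H(\mu|\rho)+H(\nu|\rho).
\end{equation}
The first bound is Pinsker's inequality. The second follows from $(1+b)\log(1+b)+(1-b)\log(1-b)\le2|b|$ for $|b|\le1$. In the third, the two sides differ by $2H(\bar\mu|\rho)$.

We need the solvability of the Schr\"odinger system \cite[Theorem 4.2]{Nu}, which goes back to \cite{Cs}. It states the following. \emph{If $\varphi$ is positive and bounded and $\log\varphi(x-y)$ is $\mu\otimes\mu$-integrable, then exactly one coupling of $\mu$ has a density of the form $c_1(x)c_2(y)\varphi(x-y)$ with respect to $\mu\otimes\mu$, where $c_1,c_2>0$. Moreover, $\log c_1,\log c_2\in L^1(\mu)$.} By (A) this applies to every $\mu\in\M_2$. The coupling is symmetric by uniqueness, so we can take $c_1=c_2=c_\mu$. Thus $\pi_\mu$ is well defined.

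For positive measures put $\langle f,g\rangle=\iint\varphi(x-y)f(dx)g(dy)$. Positive definiteness gives the Cauchy--Schwarz inequality for finite measures, and monotone convergence extends it to $\sigma$-finite ones. The measure $f_\mu=c_\mu\mu$ satisfies $\langle f_\mu,f_\mu\rangle=1$, so
\[
\varphi*f_\mu(x)=\langle\delta_x,f_\mu\rangle\le\varphi(0)^{1/2}.
\]
We define $c_\mu=1/(\varphi*f_\mu)$ at every point. Then $\log c_\mu$ is bounded below and locally bounded.

\begin{lem}\label{l:mate}
Let $\mu,\nu\in\M_2$. Then:

{\rm(a)} $\int\log c_\mu\,d\mu\le\int\log c_\nu\,d\mu$;

{\rm(b)} $\Delta(\pi_\mu,\pi_\nu)\le2\Delta(\mu,\nu)$ and $\|\pi_\mu-\pi_\nu\|\le3\|\mu-\nu\|^{1/2}$;

{\rm(c)} if $|\Gamma(x,y)|\le1+|x-y|^2$, then
\[
\Big|\int\Gamma\,d\pi_\mu\Big|\le C,\qquad\Big|\int\Gamma\,d(\pi_\mu-\pi_\nu)\Big|\le C\|\mu-\nu\|^{1/6},
\]
where $C$ depends only on $\varphi$.
\end{lem}
\begin{proof}
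We have $\int(c_\mu/c_\nu)\,d\mu=\langle f_\mu,f_\nu\rangle\le1$, so Jensen's inequality gives (a).

If $H(\mu|\nu)<\infty$, then by \eqref{pi} and (a)
\[
H(\pi_\mu|\pi_\nu)=2H(\mu|\nu)+2\int\log\frac{c_\mu}{c_\nu}\,d\mu\le2H(\mu|\nu).
\]
Therefore $\Delta(\pi_\mu,\pi_\nu)\le H(\pi_\mu|\pi_{\bar\mu})+H(\pi_\nu|\pi_{\bar\mu})\le2\Delta(\mu,\nu)$. The rest of (b) follows from \eqref{JS}.

For $i\in\mathbb Z^d$ let $b_i=f_\mu(i+[0,1)^d)$. Since $\varphi$ is bounded below on $[-1,1]^d$ and $\langle f_\mu,f_\mu\rangle=1$, we have $\sum b_i^2\le C$. By (A),
\[
\int|x-y|^3\,d\pi_\mu\le C\sum_{i,l}(1+|i-l|)^{-d-1}b_ib_l\le C\sum_ib_i^2\le C .
\]
This gives the first bound in (c). By H\"older's inequality, $|\int\Gamma\,d(\pi_\mu-\pi_\nu)|\le C\|\pi_\mu-\pi_\nu\|^{1/3}$, and (b) gives the second.
\end{proof}

If $\Phi\in C^2(\R^d)$ has bounded second derivatives, then
\begin{equation}\label{Phi}
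\int\Phi\,d(\PP\mu-\mu)=\int\Gamma_\Phi\,d\pi_\mu,\qquad
\Gamma_\Phi(x,y)=\int\Phi(m+u)k_m(u)\,du-\frac{\Phi(x)+\Phi(y)}2 .
\end{equation}
Taylor's formula at $m$ and \eqref{kb} show that $|\Gamma_\Phi|\le C(1+|x-y|^2)$, and $\Gamma_\Phi=0$ for affine $\Phi$. In particular, $\PP$ preserves the mean and $M_2(\PP\mu)\le M_2(\mu)+C$.

\subsection{Existence and uniqueness}
\begin{thm}\label{t:ex}
For every $\mu_0\in\M_{2,q}$, equation \eqref{eq} has a unique solution. It takes values in $\M_{2,q}$, and $M_2(\mu_t)\le M_2(\mu_0)+Ct$.
\end{thm}
\begin{proof}
Put $\mu^0_t=\mu_0$, and define $\mu^{n+1}$ by inserting $\mu^n$ into the right-hand side of \eqref{mild}. By induction, $\mu_t^n\in\M_{2,q}$ and $M_2(\mu^n_t)\le M_2(\mu_0)+Ct$. Convexity of $\Delta$ and Lemma~\ref{l:mate}(b) give
\[
\Delta(\mu_t^{n+1},\mu_t^n)\le2\int_0^t\Delta(\mu_r^n,\mu_r^{n-1})\,dr .
\]
Hence $\Delta(\mu_t^{n+1},\mu_t^n)\le2(2t)^n/n!$. By \eqref{JS} the iterates converge in norm, locally uniformly in $t$. The moment bound and the mean pass to the limit. The limit solves \eqref{mild} because $\PP$ is norm-continuous. The same estimate for two solutions, together with Gronwall's lemma, gives uniqueness.
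\end{proof}

\section{Asymptotic stability}\label{s:stab}
\subsection{Free energy}
For a probability measure with finite second moment, let $H(\rho)=\int\rho\log\rho$ if $\rho$ has a density, and $H(\rho)=+\infty$ otherwise. Gaussian laws minimize $H$ for a given second moment, so
\begin{equation}\label{Hlow}
H(\rho)\ge-\tfrac d2\log\big(2\pi eM_2(\rho)/d\big),\qquad\rho\in\M_2.
\end{equation}
For a probability measure $\omega$ on $\R^d\times\R^d$ with finite second moment, put
\[
H_\varphi(\omega)=H(\omega)-\int\log\varphi(x-y)\,d\omega .
\]
For $\mu\in\M_2$ we define
\begin{equation}\label{G}
\G(\mu)=H_\varphi(\pi_\mu)=2H(\mu)+2\int\log c_\mu\,d\mu,\qquad
\F(\mu)=\G(\mu)+2\int W\,d\mu ,
\end{equation}
and we call $\F$ the \emph{free energy}.

Suppose $H(\mu)<\infty$. The logarithm of the density of $\pi_\mu$ is $\log\varphi(x-y)$ plus $\mu$-integrable functions of $x$ and of $y$. Hence, for every coupling $\omega$ of $\mu$,
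\begin{equation}\label{pyth}
H_\varphi(\omega)=\G(\mu)+H(\omega|\pi_\mu).
\end{equation}
If $H(\mu)=\infty$, then $H_\varphi=\infty$ on all couplings of $\mu$. In both cases $\G(\mu)$ is the minimum of $H_\varphi$ over the couplings of $\mu$. By mixing couplings we see that $\G$ is convex and satisfies Jensen's inequality. Moreover $\G\ge H$, because $\G(\mu)-H(\mu)$ is the entropy of $\pi_\mu$ relative to the probability density $\mu(x)\varphi(x-y)$.

Given $\omega$, let $\theta$ be the law of its midparent value $m$. Let $\hat\omega$ be the law of $(m+u,m-u)$, where $m$ has law $\theta$ and, given $m$, the variable $u$ has density $k_m$. The map $\omega\mapsto\hat\omega$ is a Markov operator. Since $k_m$ is even, $\hat\pi_\mu$ is a coupling of $\PP\mu$. From \eqref{R} and the chain rule for entropy we obtain
\begin{equation}\label{chain}
H_\varphi(\omega)+\int\big(W(x)+W(y)\big)\,d\omega=H(\theta)-\int\log Z\,d\theta+H(\omega|\hat\omega).
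\end{equation}
The functions $W$, $\log\varphi$, $\log Z$ and $\log k$ grow at most quadratically, so both sides are well defined in $(-\infty,\infty]$.

\subsection{Theorem on asymptotic stability}
For $\zeta\in\R^d$ put $w_\zeta(x)=e^{\zeta\cdot x-W(x)}$.

\begin{thm}\label{t:stab}
Suppose that $W(x)\ge b|x|^2-C$ for some $b>0$. For every $q\in\R^d$, exactly one of the probability densities
\begin{equation}\label{equil}
\mu^\zeta=\frac{w_\zeta\,(\varphi*w_\zeta)}{\int w_\zeta\,(\varphi*w_\zeta)\,dx},\qquad\zeta\in\R^d,
\end{equation}
has mean $q$. It is the only stationary solution of \eqref{eq} in $\M_{2,q}$, and every solution with $\mu_0\in\M_{2,q}$ converges to it in total variation.
\end{thm}

The proof rests on three lemmas, none of which uses the lower bound on $W$. The first is an $H$-theorem.

\begin{lem}\label{l:H}
If $\mu\in\M_2$ and $H(\mu)<\infty$, then
\[
\F(\mu)=\F(\PP\mu)+H(\pi_\mu|\hat\pi_\mu)+H(\hat\pi_\mu|\pi_{\PP\mu}).
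\]
\end{lem}
\begin{proof}
The measures $\pi_\mu$ and $\hat\pi_\mu$ have the same midparent law. Applying \eqref{chain} to both, we get
\[
\F(\mu)=H_\varphi(\hat\pi_\mu)+2\int W\,d\PP\mu+H(\pi_\mu|\hat\pi_\mu).
\]
The density $\PP\mu$ is bounded, so \eqref{pyth} applies to its coupling $\hat\pi_\mu$.
\end{proof}

A solution which starts from a singular measure has infinite free energy at all times. The next two lemmas deal with this difficulty.

\begin{lem}\label{l:cont}
If $M_2(\mu),M_2(\nu)\le B$, then
\[
|\G(\PP\mu)-\G(\PP\nu)|\le C\|\mu-\nu\|^{1/4}\log(2+B).
\]
\end{lem}
\begin{proof}
Let $\rho\in\M_2$ be the offspring law of an arbitrary distribution of couples. The joint law of two conditionally independent offspring of one couple is a coupling of $\rho$. By \eqref{kb}, its density and the second moment of $x-y$ are bounded by constants. Hence $\G(\rho)\le C$.

Let $\eta=\frac12\|\pi_\mu-\pi_\nu\|$, which we may assume to be positive. Write $\pi_\mu=(1-\eta)\omega_0+\eta\omega_1$ and $\pi_\nu=(1-\eta)\omega_0+\eta\omega_2$ with probability measures $\omega_i$, omitting $\omega_0$ if $\eta=1$. Let $\rho_i$ be the offspring law of $\omega_i$. By convexity,
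\[
\G(\PP\mu)\le(1-\eta)\G(\rho_0)+C\eta .
\]
Put $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$. Since $\PP\nu=(1-\eta)\rho_0+\eta\rho_2$, we have
\[
H(\PP\nu)\ge(1-\eta)H(\rho_0)+\eta H(\rho_2)-h(\eta).
\]
By Lemma~\ref{l:mate}(a), the functional $\rho\mapsto\int\log c_\rho\,d\rho$ is concave. So \eqref{G} gives
\[
\G(\PP\nu)\ge(1-\eta)\G(\rho_0)+\eta\,\G(\rho_2)-2h(\eta).
\]
Now $M_2(\rho_2)\le(B+C)/\eta$, and \eqref{Hlow} bounds $\G(\rho_2)\ge H(\rho_2)$ from below. Subtracting, we find $\G(\PP\mu)-\G(\PP\nu)\le C\eta^{1/2}\log(2+B)$. It remains to apply Lemma~\ref{l:mate}(b) and to exchange $\mu$ and $\nu$.
\end{proof}

Let $\mu_t$ be a solution in $\M_{2,q}$. Put $\nu_0=\gamma_1(\cdot-q)$ and
\begin{equation}\label{nu}
\nu_t=e^{-t}\nu_0+\int_0^te^{r-t}\PP\mu_r\,dr,\qquad
G(t)=e^{-t}\G(\nu_0)+\int_0^te^{r-t}\G(\PP\mu_r)\,dr .
\end{equation}
The last integrand is continuous by Lemma~\ref{l:cont}. Note that $\nu_t\in\M_{2,q}$ and $\mu_t-\nu_t=e^{-t}(\mu_0-\nu_0)$.

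\begin{lem}\label{l:reg}
We have $\G(\nu_t)\le G(t)<\infty$ and
\[
G'(t)=\G(\PP\nu_t)-G(t)+O(e^{-t/6}).
\]
If $\Phi\in C^2(\R^d)$ has bounded second derivatives, then for almost all $t$
\[
\frac d{dt}\int\Phi\,d\nu_t=\int\Phi\,d(\PP\nu_t-\nu_t)+O(e^{-t/6}).
\]
\end{lem}
\begin{proof}
The first claim is Jensen's inequality. By \eqref{nu}, both formulas hold without an error term if $\PP\nu_t$ is replaced by $\PP\mu_t$. We have $\|\mu_t-\nu_t\|\le2e^{-t}$, and the second moments are $O(1+t)$. So Lemma~\ref{l:cont} gives $\G(\PP\mu_t)-\G(\PP\nu_t)=O(e^{-t/6})$. By \eqref{Phi} and Lemma~\ref{l:mate}(c),
\[
\int\Phi\,d(\PP\mu_t-\PP\nu_t)=\int\Phi\,d(\mu_t-\nu_t)+\int\Gamma_\Phi\,d(\pi_{\mu_t}-\pi_{\nu_t})=O(e^{-t/6}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $\mu_0\in\M_{2,q}$ and put $F(t)=G(t)+2\int W\,d\nu_t$. By \eqref{Hlow} and the assumption on $W$,
\[
F(t)\ge\F(\nu_t)\ge bM_2(\nu_t)-C .
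\]
Lemmas~\ref{l:reg} and \ref{l:H} give, for almost all $t$,
\[
F'(t)=\F(\PP\nu_t)-F(t)+O(e^{-t/6})\le-H(\pi_{\nu_t}|\hat\pi_{\nu_t})+Ce^{-t/6}.
\]
Hence $M_2(\nu_t)$ is bounded and, by Pinsker's inequality, $\int_0^\infty\|\pi_{\nu_t}-\hat\pi_{\nu_t}\|^2dt<\infty$. The integrand is uniformly continuous, by Lemma~\ref{l:mate}(b) and the bound $\|\nu_t-\nu_r\|\le2|t-r|$. Therefore
\begin{equation}\label{zero}
\|\nu_t-\PP\nu_t\|\le\|\pi_{\nu_t}-\hat\pi_{\nu_t}\|\to0\qquad\text{as }t\to\infty.
\end{equation}

Take any sequence $t_n\to\infty$. The midparent laws of $\pi_{\nu_{t_n}}$ have bounded second moments, so along a subsequence they converge weakly to a probability measure $\theta$. The densities $\PP\nu_{t_n}$ then converge pointwise to the positive continuous probability density
\[
\mu(z)=\int k_m(z-m)\,\theta(dm).
\]
By Scheff\'e's lemma and \eqref{zero}, $\|\nu_{t_n}-\mu\|\to0$. The moment bound gives $\mu\in\M_{2,q}$. Lemma~\ref{l:mate}(b) and \eqref{zero} give $\pi_\mu=\hat\pi_\mu$. In particular, $\PP\mu=\mu$.

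The function $\psi=\log(c_\mu\mu)+W$ is locally bounded, and the density of $\pi_\mu$ with respect to $R$ is $e^{\psi(x)+\psi(y)}$. By \eqref{R}, the density of $\hat\pi_\mu$ with respect to $R$ depends only on $x+y$. So $\psi(x)+\psi(y)$ is almost everywhere equal to a function of $x+y$. Applying $\nabla_x-\nabla_y$ in the sense of distributions gives $\nabla\psi(x)=\nabla\psi(y)$. Thus $\nabla\psi$ is a constant vector $\zeta$. It follows that $\pi_\mu$ is proportional to $e^{\zeta\cdot(x+y)}R$, and its marginal is $\mu=\mu^\zeta$.

The mean of $\mu^\zeta$ is half the gradient of the finite, strictly convex function $\zeta\mapsto\log\int e^{\zeta\cdot(x+y)}dR$. Hence $\zeta$ is determined by $q$, and all subsequences have the same limit. So $\nu_t$ and $\mu_t$ converge to $\mu^\zeta$. The choice $\mu_0=\delta_q$ shows that a suitable $\zeta$ exists for each $q$. Finally, a stationary solution in $\M_{2,q}$ coincides with its own limit.
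\end{proof}

\section{The infinitesimal model}\label{s:gauss}
\subsection{Theorem on three regimes}
In this section $\varphi=\gamma_s$ and $k_m=\gamma_{\sigma^2}$, as in Example~\ref{e:fisher}. Smaller $s$ means stronger assortment.

\begin{thm}\label{t:gauss}
For all $s,\sigma>0$ and every $\mu_0\in\M_{2,q}$,
\[
\lim_{t\to\infty}\|\mu_t-\gamma_{V(t)}(\cdot-q)\|=0,\qquad
V(t)=\begin{cases}
\dfrac{2\sigma^2(s-2\sigma^2)}{s-4\sigma^2}&\text{if }s>4\sigma^2,\\[3mm]
s\sqrt{t/8}&\text{if }s=4\sigma^2,\\[1mm]
(\sigma^2-s/4)\,t&\text{if }s<4\sigma^2.
\end{cases}
\]
In the last two cases $\int|x-q|^2\,d\mu_t\sim d\,V(t)$, and there is no stationary solution in $\M_2$.
\end{thm}

The first case follows from Theorem~\ref{t:stab}. In the other two we show that the entropy power of the solution grows as fast as its variance, which forces the solution to become Gaussian. In the two lemmas below we assume that
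\[
\tau:=\sigma^2-s/4\ge0 .
\]

We define the entropy power, its analogue for $\G$, and the Fisher information by
\[
N(\rho)=\frac{e^{-2H(\rho)/d}}{2\pi e},\qquad\NN(\rho)=\frac{e^{-2\G(\rho)/d}}{2\pi e},\qquad I(\rho)=\int\frac{|\nabla\rho|^2}\rho .
\]
Thus $\NN\le N$. We use three classical inequalities for measures $\rho,\rho'\in\M_2$ of finite entropy:
\begin{gather}
N(\rho*\gamma_\tau)\ge N(\rho)+\tau,\label{EPI}\\
N(\rho)I(\rho)\ge d,\label{Stam}\\
H(\rho)\le H(\rho')+\mathcal W_2(\rho,\rho')\sqrt{I(\rho)}.\label{HWI}
\end{gather}
In the last two, $\rho$ is smooth and positive, and $\mathcal W_2$ is the quadratic Wasserstein distance. The first two are the entropy power inequality and Stam's inequality \cite{DCT}. The third is the HWI inequality of Otto and Villani for Lebesgue measure \cite[Corollary 20.13]{Vi}.

The key quantity is
\[
j(\mu)=1-\frac1{ds}\int|x-y|^2\,d\pi_\mu ,
\]
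which measures how much closer mates are than the preference alone would suggest. By \eqref{Phi}, for $\mu\in\M_{2,q}$,
\begin{equation}\label{var}
\frac1d\int|x-q|^2\,d(\PP\mu-\mu)=\tau+\frac s4\,j(\mu).
\end{equation}

\begin{lem}\label{l:j}
Let $\mu\in\M_2$, let $\theta$ be the midparent law of $\pi_\mu$, and let $j=j(\mu)$.

{\rm(a)} We have $I(\theta*\gamma_{s/4})=4dj/s$. In particular, $0\le j\le1$.

{\rm(b)} If $H(\mu)<\infty$, then $\NN(\PP\mu)\ge e^{j^2/2}\NN(\mu)+\tau$.
\end{lem}
\begin{proof}
Put $\chi=\gamma_{s/2}*f_\mu$. The identity
\[
\gamma_{s/2}(z-x)\gamma_{s/2}(z-y)=\gamma_s(x-y)\gamma_{s/4}(z-m)
\]
shows that $\chi^2=\theta*\gamma_{s/4}$. Since $(z-x)\cdot(z-y)=|z-m|^2-|x-y|^2/4$, it also gives
\[
\int|\nabla\chi|^2dz=\frac4{s^2}\iint(z-x)\cdot(z-y)\,\gamma_{s/4}(z-m)\,dz\,d\pi_\mu=\frac{dj}s .
\]
As $I(\chi^2)=4\int|\nabla\chi|^2$, this proves (a).

For (b) we use \eqref{chain} with $W=0$. Then $Z=1$, the hat operation uses the density $\gamma_{s/4}$, and
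\[
H_\varphi(\omega)=H(\theta_\omega)+H(\omega|\hat\omega),
\]
where $\theta_\omega$ is the midparent law of $\omega$. Under $\hat\pi_\mu$ the difference $x-y$ has law $\gamma_s$. Under $\pi_\mu$ it has some law $p$ with second moment $ds(1-j)$. By \eqref{Hlow},
\begin{equation}\label{fw}
H(\pi_\mu|\hat\pi_\mu)\ge H(p|\gamma_s)\ge\frac d2\big(-j-\log(1-j)\big)\ge\frac{dj^2}4 .
\end{equation}
Hence $N(\theta)\ge e^{j^2/2}\NN(\mu)$. Now let $m$ and $u$ be independent, with laws $\theta*\gamma_\tau$ and $\gamma_{s/4}$. The law of $(m+u,m-u)$ is a coupling of $\PP\mu$, and its $H_\varphi$ equals $H(\theta*\gamma_\tau)$. So $\NN(\PP\mu)\ge N(\theta*\gamma_\tau)$, and \eqref{EPI} completes the proof.
\end{proof}

At the threshold we need both dissipation terms of Lemma~\ref{l:H}.

\begin{lem}\label{l:crit}
Let $\tau=0$, $\mu\in\M_2$ and $H(\mu)<\infty$. Put $\rho=\PP\mu$, $j=j(\mu)$ and $j_1=j(\rho)$. Then
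\begin{gather}
\log\frac{\NN(\rho)}{\NN(\mu)}\ge\frac{j^2}2+\beta j_1-\frac{\beta^2}{2(1-d\beta/2)^2}\qquad\text{for }0\le\beta<2/d,\label{c1}\\
\min(j,j_1)\ge\frac{s}{4\NN(\rho)}\,e^{-6\sqrt j}.\label{c2}
\end{gather}
\end{lem}
\begin{proof}
Here $W=0$, so $\F=\G$. Let $p_1$ be the law of $x-y$ under $\pi_\rho$. By Lemma~\ref{l:H} and \eqref{fw}, the left-hand side of \eqref{c1} is at least $j^2/2+\frac2dH(\gamma_s|p_1)$. The function $Y(z)=|z|^2/(ds)-1$ is at least $-1$. It has mean $0$ and variance $2/d$ under $\gamma_s$, and mean $-j_1$ under $p_1$. Put $b=d\beta/2$. The variational formula for relative entropy gives
\[
H(\gamma_s|p_1)\ge\int\log(1+bY)\,d\gamma_s-\log\int(1+bY)\,dp_1\ge-\frac{b^2}{d(1-b)^2}+bj_1 .
\]
In the last step we used $\log(1+y)\ge y-y^2/(2(1-b)^2)$ for $y\ge-b$. This proves \eqref{c1}.

By Lemma~\ref{l:j}(a), $I(\rho)=4dj/s$ and $I(\PP\rho)=4dj_1/s$. Put $\bar\rho=\rho*\gamma_{s/2}$. Both $\bar\rho$ and $\PP\rho$ lie within $\mathcal W_2$-distance $\sqrt{ds/2}$ of $\rho$. For $\PP\rho$ this is seen by pairing a parent with its offspring, since their mean squared distance is $ds(1-j_1)/4+ds/4$. So \eqref{HWI} gives
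\begin{equation}\label{two}
H(\rho)-H(\bar\rho)\le d\sqrt{2j},\qquad H(\rho)-H(\PP\rho)\le d\sqrt{2j}.
\end{equation}
Consider the probability density
\[
\rho(x)\rho(y)\gamma_{s/2}(z-x)\gamma_{s/2}(z-y)/\bar\rho(z)
\]
on $\R^{3d}$. Its entropy relative to $\rho(x)\gamma_{s/2}(z-x)\gamma_{s/2}(y-z)$ equals $H(\rho)-H(\bar\rho)$. Integrating out $z$ can only decrease relative entropy. It turns the first density into a coupling $\omega$ of $\rho$, and the second into $\rho(x)\gamma_s(x-y)$. Hence
\[
\G(\rho)-H(\rho)\le H_\varphi(\omega)-H(\rho)\le H(\rho)-H(\bar\rho).
\]
Together with \eqref{two}, this shows that $N(\rho)$ and $N(\PP\rho)$ are both at most $\NN(\rho)e^{4\sqrt{2j}}$. Now \eqref{c2} follows from \eqref{Stam}, applied to $\rho$ and to $\PP\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
If $s>4\sigma^2$, then $\lambda>0$ and Theorem~\ref{t:stab} applies. Under the normalized measure $e^{\zeta\cdot(x+y)}R$, the variables $m$ and $u$ are independent Gaussian vectors with variances $1/(4\lambda)$ and $\sigma^2$ per coordinate. So $\mu^\zeta$ is Gaussian with variance $\sigma^2+1/(4\lambda)$, which is the stated value.

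Let $\tau\ge0$. With $\nu_t$ and $G$ as in \eqref{nu}, put
\[
n(t)=\frac{e^{-2G(t)/d}}{2\pi e},\qquad v(t)=\frac1d\int|x-q|^2d\nu_t,\qquad\delta(t)=\log\frac{\NN(\PP\nu_t)}{n(t)},
\]
and write $j=j(\nu_t)$. Then $n\le\NN(\nu_t)\le N(\nu_t)\le v\le C(1+t)$, and
\[
H\big(\nu_t\,|\,\gamma_{v(t)}(\cdot-q)\big)=\frac d2\log\frac{v}{N(\nu_t)}\le\frac d2\log\frac vn .
\]
By Pinsker's inequality, and since $\mu_t-\nu_t=e^{-t}(\mu_0-\nu_0)$, it suffices to prove that $n(t)\sim v(t)\sim V(t)$. Lemma~\ref{l:reg} gives $(\log n)'=\delta+O(e^{-t/6})$. Combining this with \eqref{var} and the bound $n\le C(1+t)$, we get
\begin{equation}\label{ode}
\begin{gathered}
\log n(t)=\int_0^t\delta\,dr+O(1),\qquad n(t)=\int_0^tn\delta\,dr+O(1),\\
v(t)=\tau t+\frac s4\int_0^tj\,dr+O(1).
\end{gathered}
\end{equation}
By Lemma~\ref{l:j}(b),
\begin{equation}\label{delta}
\delta\ge\log\big(e^{j^2/2}+\tau/n\big)\ge j^2/2 .
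\end{equation}
In particular, $n$ is bounded away from zero.

\emph{The case $\tau>0$.} By \eqref{ode} and \eqref{delta}, $\int_0^tj^2\,dr\le C\log(2+t)$. The Cauchy--Schwarz inequality then gives $\int_0^tj\,dr=o(t)$, so $v\sim\tau t$. Next, $n\delta\ge n\log(1+\tau/n)$. The right-hand side is positive and increasing in $n$, and it tends to $\tau$ as $n\to\infty$. So \eqref{ode} shows first that $n\to\infty$, and then that $\liminf n(t)/t\ge\tau$. Since $n\le v$, we obtain $n\sim\tau t$.

\emph{The case $\tau=0$.} Put $\beta=s/(4n)$ and $j_1=j(\PP\nu_t)$. Inequality \eqref{c2} becomes
\begin{equation}\label{jlow}
\min(j,j_1)\ge\beta e^{-\delta-6\sqrt j}.
\end{equation}
Hence $\delta\ge\frac12\beta^2e^{-2\delta-12}$. If $\int_0^\infty\delta\,dr$ were finite, then $n$ would be bounded. The last inequality would then keep $\delta$ away from zero, a contradiction. Therefore $n\to\infty$ and $\beta\to0$.

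We claim that
\begin{equation}\label{sharp}
\delta\ge(1-o(1))\,\frac{j^2+\beta^2}2\qquad\text{as }t\to\infty .
\end{equation}
At times when $\delta\ge\beta$, we have $(j^2+\beta^2)/2\le\delta(1+\beta/2)$ by \eqref{delta}. At times when $\delta<\beta$, we have $j\le\sqrt{2\beta}$, so \eqref{jlow} gives $j_1\ge(1-o(1))\beta$. Since $n\le\NN(\nu_t)$, inequality \eqref{c1} then yields \eqref{sharp}.

Put $A(t)=\frac12\int_0^tnj^2\,dr$ and $B(t)=\frac12\int_0^tn\beta^2\,dr$. By \eqref{ode} and the Cauchy--Schwarz inequality,
\[
v=\int_0^tn\beta j\,dr+O(1)\le2\sqrt{AB}+O(1).
\]
In particular $A+B\to\infty$. Now \eqref{ode} and \eqref{sharp} give
\[
(1-o(1))(A+B)\le n\le v\le2\sqrt{AB}+O(1)\le A+B+O(1).
\]
It follows that $A\sim B$ and $n\sim v\sim2B$. Finally, $B'=s^2/(32n)$, so $(B^2)'\to s^2/32$. Thus $2B\sim s\sqrt{t/8}$.
\end{proof}

\subsection{Examples}
\begin{example}
For $s>4\sigma^2$, the correlation between mates at equilibrium is $\varrho=2\sigma^2/(s-2\sigma^2)$, and the limiting variance equals $2\sigma^2/(1-\varrho)$. This is the classical relation between variance and marital correlation \cite{F}. Here neither the Gaussian shape nor the value of $\varrho$ is assumed. Both emerge from an arbitrary initial population.
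\end{example}

\begin{example}
Let $\varphi$ and $k_m$ be centered Gaussian densities with arbitrary nonsingular covariance matrices $S$ and $\Sigma$. This corresponds to $W(x)=x\cdot(\frac14\Sigma^{-1}-S^{-1})x$. If $S-4\Sigma$ is positive definite, Theorem~\ref{t:stab} shows that every solution converges to a Gaussian law with covariance $\Sigma+(\Sigma^{-1}-4S^{-1})^{-1}$.

Otherwise there is no stationary solution in $\M_2$. To see this, change variables so that $S=s\,\mathrm{Id}$, and choose a unit vector $e$ with $e\cdot\Sigma e\ge s/4$. The computation in Lemma~\ref{l:j}(a) gives
\[
\int\big(e\cdot(x-y)\big)^2d\pi_\mu=s-s^2\int(\partial_e\chi)^2dz<s .
\]
By \eqref{Phi}, the operator $\PP$ strictly increases the variance in the direction $e$.
\end{example}

\section{Multimodal limit distributions}\label{s:modes}
We keep the Gaussian preference and now let the law of the deviation $u$ depend slightly on the midparent value.

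\begin{thm}\label{t:modes}
Let $d=1$, $\varphi=\gamma_s$, $l\in\mathbb N$ and $0<\eps<1/8$. There is a function $W$ satisfying the assumptions of Theorem~\ref{t:stab} with the following properties.

{\rm(a)} Every $k_m$ is even and log-concave, has variance at most $(1+\eps)s/4$, and satisfies $\|k_m-\gamma_{s/4}\|\le\eps$.

{\rm(b)} For every $\mu_0\in\M_2$, the solution converges in total variation to a continuous density $\mu^*$ with at least $l$ modes. More precisely, there are points $x_0<\dots<x_{2l}$, at mutual distances at least $\sqrt s/\eps$, such that
\[
\mu^*(x_i)\ge\tfrac18\sup\mu^*\quad\text{for odd }i,\qquad\mu^*(x_i)\le\eps\sup\mu^*\quad\text{for even }i.
\]
\end{thm}
\begin{proof}
Fix $B>0$ with $16e^{-4B}\le\eps$, and for large $L$ put
\[
W(x)=\frac{x^2}{l^2L^2}+B\cos\frac{2\pi x}L .
\]
Then $\kappa=\sup|W''|=O(L^{-2})$, so Theorem~\ref{t:stab} applies when $L$ is large. The density $k_m$ is proportional to $\exp(-2u^2/s-E_m(u))$, where
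\[
E_m(u)=W(m+u)+W(m-u)-2W(m),\qquad|E_m(u)|\le\kappa u^2,\qquad|E_m''|\le2\kappa .
\]
It is log-concave once $\kappa<2/s$. The other claims in (a) hold for large $L$, uniformly in $m$, by dominated convergence.

Every solution converges to some $\mu^\zeta$. In the variable $y=x/L$, the function $w_\zeta$ is proportional to
\[
w(y)=\exp\big(-(y-y_0)^2/l^2-B\cos2\pi y\big)
\]
for some $y_0\in\R$, and $\mu^\zeta$ is proportional to $p=w\,(\gamma_{s/L^2}*w)$. We have $w\le e^B$, so $p\le e^{2B}$. The Lipschitz constant of $w$ is bounded independently of $y_0$. Hence $p-w^2\to0$ as $L\to\infty$, uniformly in $y$ and $y_0$.

The interval $[y_0-l,y_0+l]$ contains $l+1$ consecutive integers. At these points $w^2\le e^{-2B}$, while at the $l$ half-integers between them $w^2\ge e^{2B-2}$. Note that $e^{-2}>1/8$. So, for $L$ large and independent of $y_0$, we have $p\le2e^{-2B}$ at the integers and $p\ge e^{2B}/8$ at the half-integers. In the variable $x$, consecutive points are $L/2$ apart. This proves (b).
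\end{proof}

\begin{rem}
These clusters are caused by assortment. Under random mating with the same inheritance law, the variance satisfies $v'\le-v/2+(1+\eps)s/4$. Its upper limit is then at most $(1+\eps)s/2$, so the population stays concentrated on a scale much smaller than the distance between the modes.
\end{rem}

\section{Conclusion}
We have studied the long-time problem raised in \cite{RZ} for a mating rate that gives all individuals the same success. In the infinitesimal model with a Gaussian preference, assortment alone never produces a lasting split. Weak assortment leads to one Gaussian equilibrium, and strong assortment leads to one Gaussian cloud which spreads without bound. Multimodal limits nevertheless occur for inheritance laws arbitrarily close to the critical Gaussian one, and they are then reached from every initial population with finite variance. Each of these laws has its own equilibria, given by formula \eqref{equil}.

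Several questions remain open. Our proofs do not cover the other assortative rate considered in \cite{RZ}, in which the preference is normalized separately for each choosing individual. That rate creates sexual selection and does not conserve the mean trait. We also do not treat trait-dependent competition, which is present in the simulations of \cite{DBLD}, or inheritance laws without detailed balance. Finally, Theorem~\ref{t:stab} gives no rate of convergence. Distant clusters interact very weakly, so we expect them to coexist for a long time before they merge, and it would be useful to know this time.

\begin{thebibliography}{99}
\bibitem{BEV} N. H. Barton, A. M. Etheridge, A. V\'eber, The infinitesimal model: definition, derivation, and implications, \emph{Theor. Popul. Biol.} 118 (2017), 50--73.
\bibitem{CLP} V. Calvez, T. Lepoutre, D. Poyato, Ergodicity of the Fisher infinitesimal model with quadratic selection, \emph{Nonlinear Anal.} 238 (2024), 113392.
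\bibitem{CPS} V. Calvez, D. Poyato, F. Santambrogio, Uniform contractivity of the Fisher infinitesimal model with strongly convex selection, \emph{Anal. PDE} 18 (2025), 1835--1874.
\bibitem{CS} P. Caputo, A. Sinclair, Entropy production in nonlinear recombination models, \emph{Bernoulli} 24 (2018), 3246--3282.
\bibitem{Cs} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975), 146--158.
\bibitem{DCT} A. Dembo, T. M. Cover, J. A. Thomas, Information theoretic inequalities, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1501--1518.
\bibitem{DBLD} M. Doebeli, H. J. Blok, O. Leimar, U. Dieckmann, Multimodal pattern formation in phenotype distributions of sexual populations, \emph{Proc. R. Soc. B} 274 (2007), 347--357.
\bibitem{Fe} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S. Amari, A. Trouv\'e, G. Peyr\'e, Interpolating between optimal transport and MMD using Sinkhorn divergences, \emph{Proc. AISTATS}, 2019.
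\bibitem{F} R. A. Fisher, The correlation between relatives on the supposition of Mendelian inheritance, \emph{Trans. Roy. Soc. Edinburgh} 52 (1918), 399--433.
\bibitem{HM} M. Hillairet, S. Mirrahimi, Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach, arXiv:2603.01983.
\bibitem{Hl} K. Hlynsson, A high-dimensional perspective of assortative mating: definition, dynamics, and limiting results, arXiv:2611.29703.
\bibitem{No} A. J. Noest, Instability of the sexual continuum, \emph{Proc. R. Soc. B} 264 (1997), 1389--1393.
\bibitem{Nu} M. Nutz, \emph{Introduction to Entropic Optimal Transport}, lecture notes, Columbia University, 2022.
\bibitem{Pe} P. S. Pennings, M. Kopp, G. Mesz\'ena, U. Dieckmann, J. Hermisson, An analytically tractable model for competitive speciation, \emph{Amer. Nat.} 171 (2008), E44--E71.
\bibitem{RW} R. Rudnicki, R. Wieczorek, Does assortative mating lead to a polymorphic population? A toy model justification, \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 459--472.
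\bibitem{RZ} R. Rudnicki, P. Zwole\'nski, Model of phenotypic evolution in hermaphroditic populations, \emph{J. Math. Biol.} 70 (2015), 1295--1321. Section numbers refer to arXiv:1309.3243.
\bibitem{SB} H. Sachdeva, N. H. Barton, Divergence and evolution of assortative mating in a polygenic trait model of speciation with gene flow, \emph{Evolution} 71 (2017), 1478--1493.
\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.
\bibitem{Z} P. Zwole\'nski, Trait evolution in two-sex populations, arXiv:1408.5587.
\end{thebibliography}

\end{document}
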